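\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\bm 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\Phi_{\mathrm{loc}}}
\allowdisplaybreaks

\title[The entire upper tail of the largest eigenvalue]{The Entire Upper Tail of the Largest Eigenvalue of Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda_1$ be the largest adjacency eigenvalue of the Erd\H os--R\'enyi graph $\cG_{n,p}$, where $p\to0$, and let $m$ be its median. The asymptotics of $\log\P(\lambda_1\ge(1+\delta)m)$ were known for fixed $\delta>0$, outside two windows of $p$. We find explicit asymptotics for $\log\P(\lambda_1\ge t)$ along the entire upper tail, that is, whenever
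$$t-m\gg\sqrt p\quad\text{and}\quad t\le n-1,$$
for all $np\ge(\sqrt2+c)\sqrt{\log n/\log\log n}$ with $c>0$ fixed. This is the range in which $\lambda_1$ is governed by the average degree, and $\sqrt p$ is the scale of its fluctuations. The same formula holds for all $np\ge1$ when $t\ge(1+\delta)m$, so it closes both windows. The rate is the smallest of the costs of a clique, a star, and a Gaussian surplus of edges combined with a hub. When $p\asymp n^{-1/2}$, two different shapes of hub compete. The proofs work directly with the top eigenvector and do not use a mean-field approximation.
\end{abstract}

\maketitle

\section{Introduction}

The tails of the extreme eigenvalues of a random matrix are known to exponential order for rather few ensembles. The Gaussian case rests on an explicit joint density \cite{BDG}, and Wigner matrices with sharp sub-Gaussian entries were treated much later \cite{GH}. Sparse matrices behave differently, since a few unusual rows can create a new eigenvalue (see, for example, \cite{AB}).

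This paper concerns the largest eigenvalue $\lambda_1$ of the adjacency matrix $A$ of the Erd\H os--R\'enyi graph $G=\cG_{n,p}$, with $p\to0$. Write $d=np$, and let $\Delta$ be the maximum degree. Krivelevich and Sudakov \cite{KS} showed that typically $\lambda_1\sim\max\{d,\sqrt\Delta\}$.\footnote{As $n\to\infty$, we write $f\sim g$ if $f/g\to1$, $f\ll g$ if $f/g\to0$, $f\lesssim g$ if $f=O(g)$, and $f\asymp g$ if $f\lesssim g\lesssim f$.} The two terms cross at $d^2\sim2\log n/\log\log n$. Once $d$ exceeds a large power of $\log n$, the fluctuations of $\lambda_1$ are known to be Gaussian, with variance about $2p$ \cite{EKYY}. A deviation of size $s$ has probability at most $2e^{-cs^2}$ \cite{AKV}. Lugosi, Mendelson and Zhivotovskiy \cite{LMZ} improved the exponent to $cs^2/p$, with a non-sharp constant, for $d\ge C\log^3n$ and $s$ up to roughly $p\sqrt n$.

Large deviations for random graphs were developed for fixed $p$ by Chatterjee and Varadhan \cite{CV}, and for $p\to0$ by Chatterjee and Dembo \cite{CD}. For $p\gg n^{-1/2}$, Cook and Dembo \cite{CookDembo} reduced the event $\{\lambda_1\ge(1+\delta)d\}$ to a variational problem, which Bhattacharya and Ganguly \cite{BG} solved. Bhattacharya, Bhattacharya and Ganguly \cite{BBG} then treated $d\ll\sqrt{\log n/\log\log n}$, and Basak \cite{Basak} treated most of the intermediate range. He left open the windows $d\asymp\sqrt{\log n/\log\log n}$ and $n^{1/2-o(1)}\le d\lesssim n^{1/2}$.

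All these works fix $\delta$. To our knowledge, no sharp rate was known for the deviations of $\lambda_1$ between the central limit scale and the scale $d$. For triangle counts, this range was studied by Alvarado, de Oliveira and Griffiths \cite{AOG}. They found Gaussian, star, hub and clique regimes, with the sharp constant in the first and the order of magnitude in the others. Here we obtain the sharp constant for $\lambda_1$ in all of these regimes and at the transitions between them.

\subsection{Statement of Results}
Write $\ell=\log(1/p)$, and let $m$ be a median of $\lambda_1$. The result that we extend is the following.

\begin{thm}[\cite{BG,CookDembo}]\label{thm:BG}
If $\delta>0$ is fixed and $n^{-1/2}\ll p\ll1$, then
\begin{equation}\label{eq:BG}
-\log\P(\lambda_1\ge(1+\delta)d)\sim\min\left\{\tfrac12(1+\delta)^2,\ \delta(1+\delta)\right\}d^2\ell.
\end{equation}
\end{thm}

To describe the rate at a general level $t=t_n$, put
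$$L=\log\frac{\min\{t^2,n\}}d,\qquad \loc=\min\left\{\tfrac12t^2\ell,\ t^2L-\log n\right\}.$$
The two terms are the costs of a clique on about $t$ vertices and of a vertex of degree $t^2$.

The remaining strategy raises the average degree to some $\mu\le t$, and gains the rest from a \emph{hub}, a small set of vertices of large degree. Let $\Lambda=t^2/n$. For $0\le\alpha<\Lambda$, let $\psi(\alpha)\in[0,\Lambda)$ be the solution of the quadratic equation
\begin{equation}\label{eq:psi}
\frac{\psi^2}{\Lambda-\psi}=\frac{\lceil\alpha\rceil\,\alpha}{\Lambda-\alpha}.
\end{equation}
The number of edges that the hub needs turns out to be
\begin{equation}\label{eq:h}
h(\mu)=n\chi(z),\quad\text{where}\quad z=\frac{t(t-\mu)}n,\quad \chi(z)=\min\bigl\{\psi(z),\ \lfloor z\rfloor+\psi(z-\lfloor z\rfloor)\bigr\}.
\end{equation}
A hub with $h$ edges costs $\Gamma(h)=h\log(1+\min\{h,n\}/d)$. Finally, for $0<\nu\le t$, define
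$$\Psi(\nu)=\inf_{\nu\le\mu\le t}\left\{\frac{(\mu-\nu)^2}{4p}+\Gamma(h(\mu))\right\},\qquad \Phi(\nu)=\min\{\loc,\Psi(\nu)\}.$$

\begin{thm}\label{thm:main}
Let $1/n\le p\ll1$ and $t\le n-1$. Suppose that
\begin{equation}\label{eq:hyp}
t-m\gg\sqrt p\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{t^2\log(t^2/d)}{\log n}>1.
\end{equation}
Then
$$-\log\P(\lambda_1\ge t)\sim\Phi(m).$$
If $t-d\to\infty$, then the first condition in \eqref{eq:hyp} follows from the second, and $\Phi(m)\sim\Phi(d)$. If $t-d=O(1)$, then $\Phi(m)\sim\min\{\loc,(t-m)^2/(4p)\}$.
\end{thm}

\begin{remark}\label{rem:range}
The second condition in \eqref{eq:hyp} follows from the first if $d\ge(\sqrt2+c)\sqrt{\log n/\log\log n}$, with $c>0$ fixed. The theorem then covers every level beyond the scale of the fluctuations. For smaller $d\ge1$, the condition holds whenever $t\ge(1+\delta)m$ with $\delta>0$ fixed, because $\lambda_1^2\ge\Delta$ and typically $\Delta\log(\Delta/d)\sim\log n$.
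\end{remark}

The proof, which begins in Section \ref{sec:main}, has three parts. First, we separate the light and heavy couples of a test vector, following Kahn and Szemer\'edi \cite{FKS}. A large eigenvalue of the centered matrix is then witnessed by a small subgraph, in the spirit of the cores of Harel, Mousset and Samotij \cite{HMS}. Counting these subgraphs by their excess gives $\loc$; the excess is also used to bound eigenvalues in \cite{Basak}. Second, if there is no such subgraph and $t-d\to\infty$, we extract a hub from the top eigenvector and solve the resulting extremal problem exactly. Third, if $t-d=O(1)$, we combine the entropy method with delocalization by power iteration. This combination is taken from \cite{LMZ}, which builds on \cite{Mitra}. Here the delocalization is in $\ell^4$, has the sharp constant, and holds at the large deviation scale.

For fixed $\delta$, the theorem settles the cases left open in \cite{Basak}.

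\begin{cor}\label{cor:fixed}
Fix $\delta>0$ and $\theta>0$.
\begin{enumerate}
\item[(a)] If $\sqrt{\log n/\log\log n}\ll d\ll\sqrt n$, then
$$-\log\P(\lambda_1\ge(1+\delta)d)\sim(1+\delta)^2d^2\min\{\tfrac12\ell,\log d\}.$$
\item[(b)] If $d^2\sim\theta n$, then, with $\chi$ computed for $\Lambda=(1+\delta)^2\theta$,
$$-\log\P(\lambda_1\ge(1+\delta)d)\sim\min\left\{\tfrac12(1+\delta)^2\theta,\ \chi\bigl(\delta(1+\delta)\theta\bigr)\right\}n\ell.$$
\item[(c)] If $d^2\sim\theta\log n/\log\log n$, then
$$-\log\P(\lambda_1\ge(1+\delta)m)\sim\bigl((1+\delta)^2\max\{1,\theta/2\}-1\bigr)\log n.$$
\end{enumerate}
\end{cor}

Part (a) is due to Basak when $d\le\sqrt n\,(\log n)^{-\omega(1)}$, and he predicted the extension.

\begin{remark}
The second term of $\chi$ corresponds to $\lfloor z\rfloor$ vertices of full degree and one further star, as for triangles in \cite{HMS}. The first corresponds to $\lceil z\rceil$ vertices with a common neighborhood that is a proper fraction of the graph. Each can be optimal. For $\Lambda=5$, where the clique gives $2.5$, the two terms are about $1.421$ and $1.309$ at $z=1.1$, but about $1.938$ and $1.944$ at $z=1.9$.
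\end{remark}

The next corollary gives the exact extent of the Gaussian tail, and shows that \eqref{eq:BG} persists for varying $\delta$.

\begin{cor}\label{cor:moderate}
Let $p\ll1$ and $d\ge(\sqrt2+c)\sqrt{\log n/\log\log n}$, with $c>0$ fixed. Put
$$s_*=d\min\left\{\sqrt{p\log d},\ (\ell^2/n)^{1/3}+p\ell\right\}.$$
\begin{enumerate}
\item[(a)] If $\sqrt p\ll s\ll s_*$, then $-\log\P(\lambda_1\ge m+s)\sim s^2/(4p)$. If $s_*\ll s\le n-1-m$, then $-\log\P(\lambda_1\ge m+s)\ll s^2/p$.
\item[(b)] The formula \eqref{eq:BG} holds for all $\delta=\delta_n\gg p\ell+1/(np^2)$ with $(1+\delta)d\le n-1$.
\end{enumerate}
\end{cor}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $d_1,\dots,d_n$ be the degrees of $G$ and $\bar d$ their average. Put $g=(d_i-d)_{i\le n}$ and $B=A-p\one\one^\top$. Unmarked norms are Euclidean or operator norms, and $\lambda_1(H)$ is the top eigenvalue of a matrix or graph $H$. The number $\eps>0$ is small and fixed, and is sent to $0$ after $n\to\infty$. Constants in $\lesssim$ may depend on $\eps$, but those written as $C$, $O(\eps)$ or $O(\sqrt\eps)$ do not. We pass to subsequences freely.

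We have $\lambda_1\ge\bar d$, and $\bar d$ has mean $d-p$ and variance at most $2p$. Hence $m\ge d-O(\sqrt p)$, and we may assume throughout that
\begin{equation}\label{eq:standing}
1/n\le p\ll1,\qquad d-o(1)\le t\le n-1,\qquad\liminf\frac{t^2\log(t^2/d)}{\log n}>1.
\end{equation}
These assumptions imply
$$t\to\infty,\qquad L\to\infty,\qquad L\le\min\{\ell,2\log t\},\qquad\log n\le t^2L,\qquad t^2L\lesssim\loc\le t^2L.$$
The function $\Gamma$ is increasing, and $\Gamma(ah)\le a^2\Gamma(h)$ for $a\ge1$. In particular,
\begin{equation}\label{eq:gamma}
\Gamma(h)\ge(1-\eps)^2\loc\qquad\text{whenever }h\ge(1-\eps)t^2.
\end{equation}

\begin{ppn}\label{ppn:main}
Assume \eqref{eq:standing}, and let $\cI=-\log\P(\lambda_1\ge t)$. Then
\begin{align}
\cI&\sim\Phi(d)&&\text{if }t-d\to\infty,\label{eq:large}\\
\cI&\sim\min\{\loc,(t-m)^2/(4p)\}&&\text{if }t-d=O(1)\text{ and }t-m\gg\sqrt p.\label{eq:small}
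\end{align}
In both cases the right side tends to infinity.
\end{ppn}

The lower bounds on $\cI$ are proved in Section \ref{sec:lower} and the upper bounds in Section \ref{sec:upper}. To deduce the theorem, it remains to compare the right sides with $\Phi(m)$. For this we use the elementary properties of $h$ and $\Psi$ in Lemma \ref{lem:h} below.

Suppose first that $t-d=O(1)$. Let $s=t-m=O(1)$, and let $u$ be the right side of \eqref{eq:small}. The choice $\mu=t$ gives $\Phi(m)\le u$. Conversely, every $\mu\ge t-\eps s$ costs at least $(1-\eps)^2s^2/(4p)$. If $m\le\mu<t-\eps s$, then $z\le1$. By \eqref{eq:star}, either $h=h(\mu)\ge(1-\eps)t^2$, and \eqref{eq:gamma} applies, or $h^2\gtrsim nsd$. In the latter case $h/d\gtrsim p^{-1/4}$, so $\Gamma(h)\gtrsim h\ell$, whereas $u^2\le s^2t^2\ell/p\lesssim h^2\ell$. Thus $\Phi(m)\sim u$.

Now suppose that $t-d\to\infty$. If $t\ge\log n$, then \eqref{eq:large} applies at the level $d+\eps(t-d)$, which therefore exceeds $m$. So $|m-d|\ll t-d$, and $\Psi(m)\sim\Psi(d)$ by Lemma \ref{lem:h}(b). If $t<\log n$, then \eqref{eq:large} applies at the level $t-\eps(t-d)$, so $t-m\to\infty$. For $\nu\in\{m,d\}$, every $\mu\ge t-1$ then costs at least $1/p\gg\loc$, and every $\mu<t-1$ has $h(\mu)\sim t^2$ by \eqref{eq:star}. Hence $\Phi(m)\sim\loc\sim\Phi(d)$. \qed

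\section{The Extremal Problem for Hubs}\label{sec:hub}

\begin{lem}\label{lem:h}
\begin{enumerate}
\item[(a)] The function $h=h(\mu)$ is nonincreasing on $(0,t]$, and satisfies
$$nz\le h\le n(z+\sqrt z),\qquad\tfrac12\min\{t^2,n\sqrt z\}\le h<t^2.$$
If $z\le1$, then
\begin{equation}\label{eq:star}
\mu h^2=n(t-\mu)(t^2-h).
\end{equation}
\item[(b)] If $0<\nu<t$, $\eps\le1/2$ and $\nu'=\nu+\eps(t-\nu)$, then $\Psi(\nu')\le\Psi(\nu)\le(1+C\sqrt\eps)\Psi(\nu')$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The map $y\mapsto y^2/(\Lambda-y)$ is increasing, so \eqref{eq:psi} gives $\alpha\le\psi(\alpha)\le\sqrt{\lceil\alpha\rceil\alpha}$. Hence $z\le\chi(z)\le\min\{\lceil z\rceil,z+\sqrt z\}$, and $\chi(z)<\Lambda$. Both terms of $\chi$ increase between consecutive integers, so $\chi$ is nondecreasing. Equation \eqref{eq:star} is \eqref{eq:psi} with $\lceil\alpha\rceil=1$. The bound $h\ge\frac12\min\{t^2,n\sqrt z\}$ follows from it for $z\le1$, and from $h\ge nz$ for $z>1$.

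(b) The first inequality follows from the monotonicity of $h$. For the second, given $\mu'\in[\nu',t]$, define $\mu$ by $t-\mu=(t-\mu')/(1-\eps)$. Then $\mu-\nu=(\mu'-\nu')/(1-\eps)$. So it suffices to show that
$$\chi(z')\le(1+3\sqrt\gamma)\chi(z)\qquad\text{for }0<z\le z'\le(1+\gamma)z,\quad z'<\Lambda,\quad\gamma\le1.$$
If $z'\ge\lceil z\rceil$, then $z\ge1/2$ and $\chi(z')\le z'+\sqrt{z'-z}\le(1+3\sqrt\gamma)z$.

Otherwise $z$ and $z'$ lie strictly between the same consecutive integers. The ratio $k=\psi(\alpha)/\alpha\ge1$ solves $\alpha k^2/\lceil\alpha\rceil=1-(k-1)\alpha/(\Lambda-\alpha)$, so it is nonincreasing on each such interval. Thus $\psi(z')\le(1+\gamma)\psi(z)$, which settles the case $z<1$. It also follows that $\psi$ is subadditive on $(0,1)$. So for $z>1$, the second term of $\chi$ grows by at most $\psi(z'-z)\le\sqrt\gamma\,z$.
\end{proof}

The next lemma explains the definition of $h$. It is a weighted version of the problem of maximizing the spectral radius of a bipartite graph with a given number of edges, studied in \cite{BFP,CLW}.

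\begin{lem}\label{lem:hub}
Let $0<\mu<t$ and $\omega=t\mu/n$.
\begin{enumerate}
\item[(a)] If $X$ is a $0$--$1$ matrix with $n$ columns and $\lambda_1(\omega\one\one^\top+X^\top X)\ge t^2$, then $X$ has at least $h(\mu)$ ones.
\item[(b)] There are integers $0\le a<b=\lceil z\rceil$ and $\beta\in[0,1]$, with $a+(b-a)\beta=h(\mu)/n$, for which the following holds. If $X$ has $n'$ columns, $a$ rows of ones, and $b-a$ identical rows with at least $\beta n'$ ones, then $\lambda_1(\omega\one\one^\top+X^\top X)\ge t^2n'/n$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\Lambda=\omega+z$. For integers $0\le a<b$ and $\beta\in[0,1]$, put $\gamma=a+(b-a)\beta$ and
$$M=\begin{pmatrix}\omega+a&\beta\sqrt{(\omega+a)(b-a)}\\ \beta\sqrt{(\omega+a)(b-a)}&\beta(b-a)\end{pmatrix}.$$
The trace of $M$ is $\omega+\gamma$, and its smaller eigenvalue is at most $\omega+a$. So for $a<z$, we have $\lambda_1(M)\ge\Lambda$ if and only if $\det(\Lambda I-M)\le0$, that is,
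\begin{equation}\label{eq:det}
\Lambda(\gamma-z)\ge(\omega+a)(\gamma-a)\,\frac{b-\gamma}{b-a}.
\end{equation}
When $b=\lceil z\rceil$, put $y=\gamma-a$ and $\alpha=z-a$. Then \eqref{eq:det} rearranges to $(\Lambda-\alpha)y^2\ge\lceil\alpha\rceil\alpha(\Lambda-y)$, which says that $\gamma\ge a+\psi(z-a)$.

For (b), choose $a\in\{0,\lfloor z\rfloor\}$ attaining the minimum in \eqref{eq:h}, with $a=0$ if $z$ is an integer, and take $\gamma=\chi(z)$. The eigenvalue in question equals $n'\lambda_1(M)$, with $\beta$ replaced by the actual fraction of ones, and $\lambda_1(M)$ is increasing in $\beta$.

For (a), suppose that $X$ has $\gamma n$ ones, where $\gamma<\chi(z)\le\lceil z\rceil$. Append the row $\sqrt\omega\,\one^\top$ to $X$, and take a nonnegative top left singular vector $(v_0,v_1,v_2,\dots)$ of norm one. Here $v_0$ corresponds to the new row, and we order the other rows so that $v_1\ge v_2\ge\cdots$. If $N$ is the sum of a uniformly random column of $X$, then $\E N=\gamma$ and
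$$\E(\sqrt\omega\,v_0+v_1+\dots+v_N)^2\ge\Lambda.$$
The left side is linear in the law of $N$. Among laws with mean $\gamma$, it is therefore maximized by one supported on two integers $a\le\gamma<b$. For this law it is at most $\lambda_1(M)$, by the Cauchy--Schwarz inequality. Since $a<\lceil z\rceil$, we have $a<z$, and so \eqref{eq:det} holds. In particular $z\le\gamma<\lceil z\rceil$, whence $a\le\lfloor z\rfloor$ and $b\ge\lceil z\rceil$.

The right side of \eqref{eq:det} equals $(\omega+a)(b-\gamma)\bigl(1-\frac{b-\gamma}{b-a}\bigr)$. It is increasing in $b$ and log-concave in $a\in[0,\lfloor z\rfloor]$. So \eqref{eq:det} also holds for $b=\lceil z\rceil$ and some $a\in\{0,\lfloor z\rfloor\}$. This gives $\gamma\ge\chi(z)$, a contradiction.
\end{proof}

\section{Localized Subgraphs}\label{sec:loc}

We use two published bounds. Hong \cite{Hong} proved that a connected graph $H$ with $k$ vertices and $k-1+j$ edges satisfies
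\begin{equation}\label{eq:hong}
\lambda_1(H)^2\le k-1+2j.
\end{equation}
Le, Levina and Vershynin \cite[Theorem 2.1]{LLV} proved that the following holds with probability at least $1-1/n$. Choose any set of at most $10n/d$ vertices and delete any of the edges meeting it. If the resulting graph has adjacency matrix $A'$ and maximum degree $d'$, then
\begin{equation}\label{eq:LLV}
\|A'-\E A\|\le C(\sqrt d+\sqrt{d'}).
\end{equation}
The other probabilistic estimates that we need are proved in the Appendix.

\begin{lem}\label{lem:count}
The probability that $G$ has a connected subgraph $H$ with at most $t^2L^6$ edges and $\lambda_1(H)\ge(1-2\eps)t$ is at most $e^{-(1-O(\eps))\loc}$.
\end{lem}

\begin{proof}
Let $x\ge0$ be a unit top eigenvector of $H$, and put $N=t^2L^{14}$. Deleting the edges with $x_ix_j<N^{-1/2}$ lowers the top eigenvalue by at most $2t/L$. So some component $H'$ of what remains has $\lambda_1(H')\ge(1-3\eps)t$. Say it has $k$ vertices and $M=k-1+j$ edges. Then $t^2/3\le M\le t^2L^6$.

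We count the possible $H'$ on a given set of $k$ vertices. List the at most $\sqrt N$ vertices with $x_i^2\ge N^{-1/2}$ in decreasing order of $x_i$. There are $e^{O(\sqrt N\log t)}=e^{o(t^2)}$ such lists, and every edge has an endpoint in the list. The listed neighbors of a vertex $i$ lie in an initial segment of the list, of length $n_i\le Nx_i^2$. As $\sum_in_i\le N$, there are at most $\binom{\lfloor N\rfloor+k}{k}$ choices of the $n_i$, and then at most $(eN/M)^M$ choices of the edges. The total is $e^{O(M\log L)}$.

With $n_0=\min\{t^2,n\}$, we have $\binom nk\le(n/n_0)^k(en_0/k)^k\le e^{(\ell-L)k+t^2}$. So the expected number of such $H'$ in $G$ is at most
$$\binom nkp^Me^{O(M\log L)}\le\exp\bigl\{-(1-o(1))\bigl(j\ell+(k-1)L\bigr)+\ell-L\bigr\}.$$
By \eqref{eq:hong}, $j\ell+(k-1)L\ge(1-3\eps)^2t^2\min\{\ell/2,L\}$. The term $\ell-L$ is negligible if $\ell\le2L$, and is always at most $\log n$. Summing over the $t^{O(1)}$ values of $(k,j)$ completes the proof.
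\end{proof}

\begin{lem}\label{lem:structure}
Let $\kappa=1/(tL^2)$. The following holds outside an event of probability $O(e^{-t^2L})$. For every $x$ with $\|x\|\le1$ there is a subgraph $H\subset G$, with at most $t^2L^6$ edges in each component, whose adjacency matrix $A_H$ satisfies
$$x^\top Bx\le x^\top A_Hx+o(t),$$
uniformly in $x$. If $t\ge\log n$, then $H$ consists of the edges with $|x_ix_j|\ge\kappa$.
\end{lem}

\begin{proof}
Call an edge \emph{heavy} if $|x_ix_j|\ge\kappa$. There are at most $\kappa^{-2}=t^2L^4$ heavy edges. Put $D=t^{3/2}$. Let $H$ consist of the heavy edges and, if $t<\log n$, also of the edges with $x_ix_j>0$ that meet a vertex of degree greater than $D$. Write $x=x_+-x_-$, and write
$$x^\top(A-A_H)x=\Sigma_+-\Sigma_-,$$
where $\Sigma_+$ and $-\Sigma_-$ collect the positive and the negative terms. It suffices to obtain the error $9\gamma t$ for each fixed $\gamma\in(0,1)$.

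\emph{The components.} Suppose that $t<\log n$, so that $\log(2d)\le2L$. Consider a component of $H$ that contains $k$ vertices of degree greater than $D$, and let $\Sigma$ be the sum of their degrees in $G$. These vertices and the endpoints of the heavy edges cover all edges of the component. Pruning a spanning tree therefore places the $k$ vertices in a connected set of size at most $2(k+2t^2L^4)$. Lemma \ref{lem:degrees}(d), with $\eta=1$ and $u=t^2L$, gives $\Sigma\lesssim kL+t^2L^5$. Since $k\le\Sigma/D$, we get $\Sigma\lesssim t^2L^5$, as required.

\emph{The positive terms.} Let
$$Z=\sup_{y,F}\Bigl\{2\sum_{ij\in F}A_{ij}y_iy_j-p\|y\|_1^2\Bigr\}.$$
Here $y\ge0$ has $\|y\|\le1$, and $F$ is a graph on the same vertex set with $y_iy_j<\kappa$ on each edge and $\sum_{ij\in F}y_iy_j\le2t$. If $t<\log n$, we also require $F$ to have maximum degree at most $D$.

Each degree of $G$ exceeds $D$ with probability at most $e^{-D}$. So, with probability at least $1/2$, the bound \eqref{eq:LLV} holds and at most $10n/d$ vertices have degree greater than $D$, with none if $t\ge\log n$. On this event, delete the edges at those vertices that are not in $F$. Then \eqref{eq:LLV} shows that $Z\le C\sqrt D=o(t)$. Also $\sum_{ij\in F}(2y_iy_j)^2\le8\kappa t=8/L^2$. Hence Lemma \ref{lem:sup} gives $\P(Z\ge\gamma t)\le e^{-t^2L}$.

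When $Z<\gamma t$, the bound $2\sum_{ij\in F}y_iy_j\le p\|y\|_1^2+\gamma t$ holds for $F\subset G$ even without the constraint $\sum_{ij\in F}y_iy_j\le2t$. Indeed, we could otherwise delete edges until this sum first drops to $2t$ or below, and obtain $Z\ge4t-2\kappa-d$. Taking $y=x_+$ and $y=x_-$ gives
$$\Sigma_+\le p\|x_+\|_1^2+p\|x_-\|_1^2+2\gamma t.$$

\emph{The negative terms.} We claim that $\Sigma_-\ge2p\|x_+\|_1\|x_-\|_1-7\gamma t$, which will finish the proof. This is trivial if $d\le\gamma t$, so let $d>\gamma t$. By Chernoff's bound, there are at least $p|I||J|-\gamma^3nd$ edges between any two disjoint sets $I$ and $J$, except with probability $3^ne^{-\gamma^6nd/2}\le e^{-t^2L}$.

Obtain $y_\pm$ from $x_\pm$ by deleting the entries larger than $1/(\gamma\sqrt n)$. Then $\|x_\pm-y_\pm\|_1\le\gamma\sqrt n$. No edge between the supports of $y_+$ and $y_-$ lies in $H$, because $1/(\gamma^2n)<\kappa$. Integrating over the level sets of $y_\pm$ gives
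$$\tfrac12\Sigma_-\ge y_+^\top Ay_-\ge p\|y_+\|_1\|y_-\|_1-\gamma d\ge p\|x_+\|_1\|x_-\|_1-3\gamma d.\qedhere$$
\end{proof}

Given $u$ with $1\ll u\le\loc$, let $\cE$ be the event that
\begin{itemize}
\item $G$ has no subgraph as in Lemma \ref{lem:count},
\item the conclusion of Lemma \ref{lem:structure} holds, and
\item the bounds of Lemma \ref{lem:degrees} hold for $\eta\in\{1,\log^{-2}n,d^{-1/4}\}$.
\end{itemize}
Then $\P(\cE^c)\le e^{-(1-O(\eps))u}$. On $\cE$ we have
\begin{equation}\label{eq:gap}
\lambda_1(B)\le(1-\eps)t,\qquad\Delta\le t^2.
\end{equation}
If moreover $t\lesssim d$, then parts (a) and (b) of Lemma \ref{lem:degrees} give
\begin{equation}\label{eq:g}
\sum_{d_i\le3d}g_i^2\lesssim d(n+u),\qquad\sum_{d_i>3d}d_i\lesssim u+ne^{-d/4},\qquad\|g\|^2\lesssim nd+d^2u.
\end{equation}
The third bound follows from the first two and $\Delta\le t^2$.

\section{Proof of the Lower Bounds in Proposition \ref{ppn:main}}\label{sec:lower}

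\subsection{Proof of the Lower Bound in \eqref{eq:large}}
Let $s=t-d$ and $u=\Phi(d)$. Since $h(\mu)\ge t(t-\mu)$, we have $u\to\infty$. If $t\gg d$, then $\lambda_1\le d+\lambda_1(B)<t$ on $\cE$, and we are done. So assume that $t\lesssim d$, and put $z_0=st/n$. Since $u^2\le s^2t^2\ell/p$ and $u\le\Gamma(h(d))$, we have
\begin{equation}\label{eq:u}
u\ll ns,\qquad u\le2Ln(z_0+\sqrt{z_0}).
\end{equation}
Let $K=\lceil\sqrt L\rceil$ and $r=\lceil(1+z_0)L^{8K+4}\rceil=(1+z_0)e^{o(L)}$. As $L\le\min\{\ell,2\log t\}$ and $s\le t\lesssim np$,
\begin{equation}\label{eq:r}
rL^8\ll t,\qquad rt\ll ns,\qquad r^2\ll st.
\end{equation}
Take $1/\eps$ to be an integer, and put $\mu_j=d+j\eps s$.

\begin{lem}\label{lem:extract}
Suppose that $\cE$ holds, $\lambda_1\ge t$, and $\bar d<\mu_{j+1}$ for some $1\le j\le1/\eps-3$. Then $d\ge\log^2n$, and some $r$ vertices have degree sum at least $h(\mu_{j+2})$.
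\end{lem}

\begin{proof}
Let $\sigma=t-\mu_{j+1}\in[2\eps s,s]$. Scale a nonnegative top eigenvector so that it equals $\one+\zeta$, with $\zeta\perp\one$. Expanding $(\one+\zeta)^\top(A-t)(\one+\zeta)\ge0$ gives
\begin{equation}\label{eq:quad}
n\sigma\le2\langle g,\zeta\rangle-Q(\zeta),\qquad\text{where }Q(\zeta)=t\|\zeta\|^2-\zeta^\top B\zeta\ge\eps t\|\zeta\|^2.
\end{equation}
Replace $\zeta$ by its smallest positive multiple that satisfies \eqref{eq:quad}. By concavity, we then have $\langle g,\zeta\rangle\ge Q(\zeta)$, and so $Q(\zeta)\le n\sigma$. Thus
$$\|\zeta\|\le\rho:=\sqrt{ns/(\eps t)}.$$
If $d<\log^2n$, then \eqref{eq:g} gives $\|g\|\rho\lesssim n\sqrt s\ll ns$, which contradicts \eqref{eq:quad}. So $d\ge\log^2n$.

Let $\tau_k=(1+z_0)^{-1/2}L^{-4k-2}$. Choose $1\le k\le K$ such that the entries with $\tau_{k+1}\le|\zeta_i|/\rho<\tau_k$ have squares summing to at most $\rho^2/K$. Put $\tau=\kappa/\tau_{k+1}=L^2/(t\tau_k)$, which is less than $\tau_{k+1}$ by \eqref{eq:r}. Split $\zeta=v+f+y+\xi$ according to whether $|\zeta_i|/\rho$ lies in
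$$[\tau_k,\infty),\qquad[\tau_{k+1},\tau_k),\qquad[\tau,\tau_{k+1}),\qquad\text{or}\qquad[0,\tau).$$
The support $S$ of $v$ has size at most $\tau_k^{-2}\le r$. The support of $v+f+y$ has size at most $\tau^{-2}\le t^2/(z_0L^4)$. Since $\zeta\perp\one$, it follows that
\begin{equation}\label{eq:mean}
|\langle\one,\xi\rangle|\le\rho/\tau\ll n.
\end{equation}

We first estimate $Q(\zeta)$, up to errors $o(t\rho^2)=o(ns)$. By \eqref{eq:gap}, $\|B\|\le\lambda_1+d\le3t$, so $f$ may be dropped. The entries of $B$ are at most $1$ in absolute value, so
$$|v^\top Bv|\le r\rho^2,\qquad|v^\top By|\le\frac{\rho^2}{\tau_k\tau}=\frac{t\rho^2}{L^2}.$$
Next, apply Lemma \ref{lem:structure} to $(y+\xi)/\rho$. No heavy edge meets the support of $\xi$, because $\tau\tau_{k+1}=\kappa$. Hence, on $\cE$,
$$(y+\xi)^\top B(y+\xi)\le t\|y\|^2+o(t\rho^2).$$
Finally, $|v^\top(A-B)\xi|\le p\sqrt{rn}\,\rho^2=o(t\rho^2)$. Altogether,
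$$-Q(\zeta)\le2v^\top A\xi-t\|v\|^2-t\|\xi\|^2+o(ns).$$

For the linear term, \eqref{eq:g}, \eqref{eq:u} and \eqref{eq:r} give
$$|\langle g,\zeta\rangle-v^\top A\one|\le d\sqrt r\,\rho+\sum_{i\notin S}|g_i\zeta_i|\lesssim d\sqrt r\,\rho+\rho\sqrt{d(n+u)}+\rho\tau_ku=o(ns).$$
For the last term we used $\tau_ku\lesssim n\sqrt{z_0}/L$ and $\rho\sqrt{z_0}\lesssim s$.

Let $X$ consist of the rows of $A$ indexed by $S$, and let $x=\one+\xi$. Substituting the two estimates in \eqref{eq:quad} and maximizing over $v$ gives
$$n\sigma+t\|\xi\|^2-o(ns)\le2v^\top Ax-t\|v\|^2\le\|Xx\|^2/t.$$
On the other hand, by \eqref{eq:mean}, $x\ne0$ and
$$t\|x\|^2-\frac{\mu_{j+2}}n\langle\one,x\rangle^2\le(\sigma-\eps s)\bigl(n+2\langle\one,\xi\rangle\bigr)+t\|\xi\|^2\le\|Xx\|^2/t.$$
So Lemma \ref{lem:hub}(a) applies with $\mu=\mu_{j+2}$, and $X$ has at least $h(\mu_{j+2})$ ones. Enlarge $S$ to size $r$.
\end{proof}

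We now sum the probabilities. Bernstein's inequality gives $\P(\bar d\ge d+a)\le\exp\{-na^2/(4d+2a)\}$ for $a\ge0$. Since $\sqrt{pu}\ll d$, it follows that
\begin{equation}\label{eq:bern}
\P(\bar d\ge d+a)\le\exp\bigl\{-(1-o(1))\min\{a^2/(4p),u\}\bigr\}.
\end{equation}
In particular, the event $\bar d\ge t-2\eps s$ has probability at most $e^{-(1-o(1))\min\{\Psi(\mu_3),u\}}$.

Suppose instead that $\bar d<t-2\eps s$, that $\cE$ holds, and that $\lambda_1\ge t$. Let $j\ge1$ be minimal with $\bar d<\mu_{j+1}$. Take the set $S$ from Lemma \ref{lem:extract}, and put $h=h(\mu_{j+2})\ge\eps st$. By \eqref{eq:g}, the degree sum of $S$ is $O(dr+u)=o(ns)$. So the following two events occur, and they are independent for fixed $S$:
\begin{enumerate}
\item[(i)] at least $h'=h-r^2\sim h$ edges meet $S$;
\item[(ii)] if $j\ge2$, at least $n\mu_{j-1}/2$ edges avoid $S$.
\end{enumerate}
The probabilities of (i), summed over $S$, total at most $n^r(erd/h')^{h'}$. Here $r\log n\ll h$, because $d\ge\log^2n$. Also $h/r\ge e^{-o(L)}\min\{h,n\}$, and Lemma \ref{lem:h}(a) gives $\min\{h,n\}/d\gtrsim e^{L/2}$. So the total is at most $e^{-(1-o(1))\Gamma(h)}$.

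The probability of (ii) is bounded by \eqref{eq:bern} with $a=\mu_{j-1}-d=\mu_{j+2}-\mu_3$. Summing over $j$, we obtain
$$\P(\lambda_1\ge t)\le\P(\cE^c)+\eps^{-1}e^{-(1-o(1))\min\{\Psi(\mu_3),u\}}.$$
By Lemma \ref{lem:h}(b), $\cI\ge(1-O(\sqrt\eps))u$. \qed

\subsection{Proof of the Lower Bound in \eqref{eq:small}}
Now let $s=t-m=O(1)$ and $u=\min\{\loc,s^2/(4p)\}\to\infty$. Then $d\sim t$ and $u\lesssim n/d$. Let $x\ge0$ be a unit top eigenvector. On $\cE$ we have $\|g\|^2\lesssim nd$, and all other eigenvalues of $A$ are at most $\lambda_1(B)\le(1-\eps)t$. Since $(A-d)\one=g$, the component of $\one$ orthogonal to $x$ has norm $O(\|g\|/d)=o(\sqrt n)$. Also $|\lambda_1-d|\langle x,\one\rangle\le\|g\|$. Therefore, on $\cE$,
\begin{equation}\label{eq:flat}
\langle x,\one\rangle\sim\sqrt n,\qquad\lambda_1\sim d.
\end{equation}

\begin{lem}\label{lem:deloc}
On $\cE\cap\{\lambda_1\ge t\}$ there is a unit vector $y\ge0$ with $\|y\|_4^4\le(1+3\eps)/n$ and $y^\top Ay\ge\lambda_1-o(s)$.
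\end{lem}

\begin{proof}
Let $W=(I+A/\lambda_1)/2$. Its entries are nonnegative, $Wx=x$, and its other eigenvalues lie in $[0,1-\eps/2]$. So $f_k=W^k\one$ converges to $f_\infty=\langle x,\one\rangle x$, and
\begin{equation}\label{eq:power}
\|f_k-f_\infty\|\le(1-\eps/2)^k\sqrt n.
\end{equation}
In each case below we choose $\eta$ and $R$ with $1/d\ll\eta\ll1/R$. Put $q_i=(d_i-(1+2\eta)d)_+$. Then $W\one\le(1+2\eta)\one+q/\lambda_1$ entrywise, so by induction
\begin{equation}\label{eq:iterate}
f_R\le(1+o(1))\Bigl(\one+\lambda_1^{-1}\sum_{j<R}W^jq\Bigr).
\end{equation}

\emph{Case 1: $d\ge\log^6n$.} Take $\eta=\log^{-2}n$ and $R=\lceil\log^{3/2}n\rceil$. With $D=dn^{1/10}$, we have $q_i^2\le2Dq_i+2(d_i-D)_+^2$. So parts (b) and (c) of Lemma \ref{lem:degrees} give
$$\|q\|^2\lesssim dn^{1/10}u\log^2n+u^2/\log^2n.$$
The bounds $u\le s^2n/d$ and $u\lesssim d^2\log n$ imply $u^3\lesssim s^4n^2\log n$ and $u^2\lesssim s^2nd\log n$. Since $s=O(1)$, it follows that $\|q\|^2\ll nsd$.

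The sum in \eqref{eq:iterate} equals $R\langle x,q\rangle x$ plus a vector of norm at most $2\|q\|/\eps$. Moreover $R\|q\|/\lambda_1\ll\sqrt n$. By \eqref{eq:flat}, \eqref{eq:power} and \eqref{eq:iterate}, the vector $\xi=(x-(1+\eps)n^{-1/2}\one)_+$ therefore satisfies
$$\|\xi\|^2\lesssim\frac{\|q\|^2}{nd^2}+n^{-10}\ll\frac sd.$$
As $x$ is an eigenvector,
$$(x-\xi)^\top(\lambda_1-A)(x-\xi)=\xi^\top(\lambda_1-A)\xi\le2\lambda_1\|\xi\|^2=o(s).$$
So we may take $y=(x-\xi)/\|x-\xi\|$, for which $\|y\|_4^4\le\|y\|_\infty^2\le(1+3\eps)/n$.

\emph{Case 2: $d<\log^6n$.} Take $\eta=d^{-1/4}$ and $R=\lceil\log^2d\rceil$. Note that $\log n+u\lesssim d^2\log d$. Let $S$ be the support of $q$. Lemma \ref{lem:degrees}(b) gives $|S|\lesssim u+ne^{-\sqrt d/4}$. Since $\Delta\le t^2$, the number of vertices within distance $R$ of $S$ is at most $|S|e^{O(\log^3d)}\ll nd^{-12}$. At all other vertices, $f_R\le1+o(1)$ by \eqref{eq:iterate}.

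If a ball of radius $R$ contains $k$ vertices of $S$, then they lie in a connected set of size at most $kR+1$. By Lemma \ref{lem:degrees}(d),
$$k\eta d+\sum_{i\in\text{ball}}q_i\lesssim\eta^{-1}\bigl((kR+1)\log(2d)+d^2\log d\bigr).$$
As $R\log d\ll\eta^2d$, the sum of $q$ over the ball is at most $d^3$. The entries of $W^j$ lie in $[0,1]$, so \eqref{eq:iterate} gives $\|f_R\|_\infty\le d^3$. Consequently $\|f_R\|_4^4\le(1+o(1))n$, and $\|f_{jR}\|_\infty\le d^{3j}$ for all $j\ge1$.

Combining the last bound with \eqref{eq:power} gives
$$\|f_{(j+1)R}-f_{jR}\|_4^4\le d^{6j+6}\cdot4n(1-\eps/2)^{2jR}\le nd^{-4j}\qquad(j\ge1).$$
Summing the fourth roots, we get $\|f_\infty\|_4^4\le(1+o(1))n$. By \eqref{eq:flat}, we may take $y=x$.
\end{proof}

Put $V=2(1+4\eps)p$. Let $Z$ be the supremum of $2\sum_{ij\in F}A_{ij}y_iy_j$ over all unit vectors $y\ge0$ and all graphs $F$ with $\sum_{ij\in F}(2y_iy_j)^2\le V$. Always $Z\le\lambda_1$, so $\P(Z\le m)\ge1/2$. For the vector $y$ of Lemma \ref{lem:deloc}, the choice $F=G$ is allowed, because
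$$\sum_{ij\in G}(2y_iy_j)^2=2\sum_{i,j}A_{ij}y_i^2y_j^2\le2\lambda_1\|y\|_4^4\le V.$$
Thus $Z\ge m+s-o(s)$ on $\cE\cap\{\lambda_1\ge t\}$. Since $s\gg\sqrt V$, Lemma \ref{lem:sup} gives
$$\P(\lambda_1\ge t)\le\P(\cE^c)+e^{-(1-o(1))s^2/(2V)}\le e^{-(1-O(\eps))u}.\qed$$

\section{Proof of the Upper Bounds in Proposition \ref{ppn:main}}\label{sec:upper}

\noindent\emph{The Clique and Star Constructions.} A given set of $\lceil t\rceil+1$ vertices is a clique with probability $e^{-(1+o(1))t^2\ell/2}$, and then $\lambda_1\ge t$. If $t^2>n/4$, this is the smaller cost in $\loc$.

If $t^2\le n/4$, split the vertices into two halves and let $k=\lceil t^2\rceil$. Each vertex of the smaller half, independently, has at least $k$ neighbors in the other half with probability at least $(d/2k)^ke^{-2d}=e^{-(1+o(1))t^2L}$. One such vertex forces $\lambda_1\ge t$. So in all cases
\begin{equation}\label{eq:locupper}
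\cI\le(1+o(1))\loc.
\end{equation}

\noindent\emph{The Sprinkling Construction.} Assume the setting of \eqref{eq:small}, with $s=t-m$. With probability at least $1/2-o(1)$, we have $\lambda_1\ge m$ and \eqref{eq:flat} holds. Add each missing edge independently, so as to obtain $\cG_{n,p'}$ with $p'=p+(1+\eps)s/n$. Given $G$, the increase of $x^\top Ax$ has mean
$$\frac{p'-p}{1-p}\bigl(\langle x,\one\rangle^2-1-\lambda_1\bigr)\sim(1+\eps)s$$
and variance $O(s/n)\ll s^2$. Hence $\P(\lambda_1(\cG_{n,p'})\ge t)\ge1/3$. Lemma \ref{lem:tilt} gives $\cI\le(1+O(\eps))s^2/(4p)$. Together with \eqref{eq:locupper}, this proves the upper bound in \eqref{eq:small}.

\medskip
\noindent\emph{The Hub Construction.} Assume the setting of \eqref{eq:large}, with $s=t-d$. Suppose first that $t\gg d$. Then every $\mu\ge\eps t$ costs much more than $\loc$, while $h(\mu)\ge(1-\eps)t^2$ for smaller $\mu$. So $\Phi(d)\sim\loc$ by \eqref{eq:gamma}, and \eqref{eq:locupper} suffices.

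We may therefore assume that $t\lesssim d$ and $\Psi(d)\le\loc$. Let $\nu=d-\eps s$. By Lemma \ref{lem:h}(b), there is $\mu\in[\nu,t]$ such that $h=h(\mu)$ satisfies
\begin{equation}\label{eq:choice}
\frac{(\mu-\nu)^2}{4p}+\Gamma(h)\le(1+O(\sqrt\eps))\Psi(d).
\end{equation}
In particular $\mu-\nu\ll d$. If $\mu>t-\eps s$, then $s\le\mu-\nu$. In this case we apply Lemma \ref{lem:tilt} with $p'=(t+\eps s)/n$ to the event $\{\bar d\ge t\}$, and get $\cI\le(1+O(\sqrt\eps))\Psi(d)$. If $h\ge(1-\eps)t^2$, the same bound follows from \eqref{eq:gamma} and \eqref{eq:locupper}. It remains to treat $\mu\le t-\eps s$ and $h<(1-\eps)t^2$. Note that then $h\ge\eps st\gg d$.

Take $a,b,\beta$ from Lemma \ref{lem:hub}(b), and let $n'=n-b$. Since $b\le2st/n+1$, we have $tb/n\ll s$ and $b\ll h$. We ask that the edges between the first $b$ vertices and the other $n'$ contain a pattern $X$ as in that lemma, whose last $b-a$ rows have $k=\lceil\beta n'\rceil$ ones each. Such a pattern has at most $h+b$ ones. If $b\ge2$, then $h\ge n$, and a fixed pattern is present with probability at least $p^{h+b}$. If $b=1$, then $k\sim h$, and some pattern is present with probability at least $(n'p/k)^ke^{-2d}$. Both bounds equal $e^{-(1+o(1))\Gamma(h)}$.

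Condition on these edges, and choose such an $X$. Let $y\ge0$ be a unit top eigenvector of $\omega\one\one^\top+X^\top X$, indexed by the last $n'$ vertices. Then
$$\frac{t\mu}n\|y\|_1^2+\|Xy\|^2\ge t^2\Bigl(1-\frac bn\Bigr).$$
Since $\|Xy\|^2\le h+b$, it follows that $\|y\|_1^2\ge\eps n/2$. The vector $x=(Xy/t,y)$ satisfies
$$x^\top(A-t)x\ge y^\top Ay+\frac{\|Xy\|^2}t-t\ge y^\top Ay-\frac\mu n\|y\|_1^2-o(s).$$

Now give the edges among the last $n'$ vertices the probability $p'=p+(\mu-\nu)/n=(\mu+\eps s)/n$. Then $y^\top Ay$ has mean $p'(\|y\|_1^2-1)$ and variance at most $2p'$. So with probability $1-o(1)$, the right side above is at least $\eps^2s/2-o(s)>0$, and hence $\lambda_1\ge t$. By Lemma \ref{lem:tilt} and \eqref{eq:choice}, $\cI\le(1+O(\sqrt\eps))\Psi(d)$. This completes the proof of Proposition \ref{ppn:main}. \qed

\section{Proof of Corollaries \ref{cor:fixed} and \ref{cor:moderate}}

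In Corollary \ref{cor:fixed} we have $t\asymp t-d\asymp d$, so only values $\mu=d+o(d)$ can contribute to $\Phi(d)$. In (a) and (c), $t^2\ll n$, and \eqref{eq:star} gives $h(\mu)\sim t^2$. So $\Phi(d)\sim\loc$. In (a), $L\sim\log d$ and $\log n\ll t^2L$. In (c), $m^2\sim\max\{\theta,2\}\log n/\log\log n$ by \cite{KS}, and $L\sim\frac12\log\log n$. In (b), $L\sim\ell$ and $\Gamma(h)\sim h\ell$. Moreover, $\chi$ is jointly continuous in $z$ and $\Lambda$; at integer $z$ this follows from $z\le\chi(z)\le\lfloor z\rfloor+\sqrt{z-\lfloor z\rfloor}$. The three formulas follow.

In Corollary \ref{cor:moderate}(a), we have $m\sim d$ and $s_*\ll d$. If $s\gtrsim d$, then $\loc\ll s^2/p$, so let $\sqrt p\ll s\ll d$. For $t-\mu\asymp s$, Lemma \ref{lem:h}(a) gives $h(\mu)\asymp\min\{d^2,\sqrt{nsd}+sd\}$. Hence
$$\min\{\loc,\Gamma(h(\mu))\}\asymp\min\bigl\{d^2\log d,\ (\sqrt{nsd}+sd)\ell\bigr\}.$$
This is much larger than $s^2/p$ if $s\ll s_*$, and much smaller if $s\gg s_*$. The claim follows from the definition of $\Phi(m)$.

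In Corollary \ref{cor:moderate}(b), let $s=\delta d$ and $t=d+s$. Then $s\to\infty$ and $st/n\to\infty$. So $\loc=t^2\ell/2$, and $\Gamma(h(\mu))\sim st\ell$ for $\mu=d+o(s)$. Only such $\mu$ contribute, since $s^2/p\gg st\ell$. \qed

\section{Discussions and Future Directions}

Theorem \ref{thm:main} leaves the following questions open.
\begin{itemize}
\item[(1)] We do not treat $t=(1+o(1))m$ when $d^2\le(2+o(1))\log n/\log\log n$. In that range $\lambda_1$ is typically comparable to the eigenvalue created by a vertex of nearly maximal degree. The fluctuations of such eigenvalues reflect the integrality of the degree and the size of the second neighborhood \cite{ADK,HM}. A sharp rate there would need lower order terms in the cost of a star.
\item[(2)] We assume $p\to0$ throughout. For fixed $p$ and deviations of order $n$, the rate is explicit in the replica symmetric region found by Lubetzky and Zhao \cite{LZ}. Our argument says nothing about the complementary region.
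\item[(3)] Bhattacharya and Ganguly \cite{BG} ask for the joint upper tail of several top eigenvalues. Lemma \ref{lem:structure} applies to all test vectors at once, so it may be a useful starting point.
\end{itemize}

\section{Appendix: Probabilistic Estimates}

\begin{lem}\label{lem:sup}
Let $Z=\sup_{(w,c)}\{\sum_{i<j}w_{ij}A_{ij}+c\}$ be finite, where the supremum is over a deterministic family with $\sum_{i<j}w_{ij}^2\le V$. If $\P(Z\le m_0)\ge1/2$, then for all $a>0$,
$$\P\bigl(Z>m_0+\sqrt{2V}+a\bigr)\le e^{-a^2/(2V)}.$$
\end{lem}

\begin{proof}
By approximation, we may assume that the family is finite. Let $Z_{ij}$ be the minimum of $Z$ over the two values of $A_{ij}$. For an optimal $w$ we have $Z-Z_{ij}\le|w_{ij}|$, so $\sum_{i<j}(Z-Z_{ij})^2\le V$. Under this condition, $\P(Z>\E Z+a)\le e^{-a^2/(2V)}$ by \cite[Theorem 6.7]{BLM}. The Efron--Stein inequality gives $\operatorname{Var}Z\le V$, and so $\E Z\le m_0+\sqrt{2V}$.
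\end{proof}

\begin{lem}\label{lem:degrees}
Let $d\ge1$, $u\ge1$ and $0<\eta\le1$, and let $n$ be large. For an absolute constant $C$, each of the following statements fails with probability at most $e^{-u}$.
\begin{enumerate}
\item[(a)] $\sum_i\min\{g_i^2/d,|g_i|\}\le C(n+u)$.
\item[(b)] $\sum_i(d_i-(1+\eta)d)_+\le C\eta^{-1}(u+ne^{-\eta^2d/4})$.
\item[(c)] $\sum_i(d_i-dn^{1/10})_+\le Cu/\log n$.
\item[(d)] Every set $T$ of vertices that is connected in $G$ satisfies
$$\sum_{i\in T}(d_i-(1+\eta)d)_+\le C\eta^{-1}\bigl(|T|\log(2d)+\log n+u\bigr).$$
\end{enumerate}
\end{lem}

\begin{proof}
Each edge affects only two degrees. So Finner's generalization of H\"older's inequality \cite{Finner} gives, for any function $\phi$ and any fixed set $T$,
$$\E\exp\sum_{i\in T}\phi(d_i)\le\bigl(\E e^{2\phi(d_1)}\bigr)^{|T|/2}.$$
We combine this with Markov's inequality. For (a), Bernstein's inequality shows that $\E e^{c\min\{g_1^2/d,|g_1|\}}\le C$ for an absolute $c>0$. For (b) and (c), we use
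$$\E e^{2\theta(d_1-D)_+}\le1+\exp\{d(e^{2\theta}-1)-2\theta D\}.$$
The right side is at most $1+e^{-\eta^2d/4}$ for $\theta=\eta/4$ and $D=(1+\eta)d$. It is at most $1+1/n$ for $\theta=\frac1{40}\log n$ and $D=dn^{1/10}$.

For (d), the expected number of trees on $k$ vertices in $G$ is $\binom nkk^{k-2}p^{k-1}\le n(ed)^k$. Conditioning on one tree raises the sum over its vertices by at most $2k$. By the first choice of $\theta$ above, this sum exceeds $2k+4\eta^{-1}(k\log(4ed)+\log n+u)$ with conditional probability at most $2^{k/2}(4ed)^{-k}n^{-1}e^{-u}$. Now sum over the trees and over $k$.
\end{proof}

\begin{lem}\label{lem:tilt}
Let $n'\le n$ and $p'=p+\sigma/n$, where $p\ll1$ and $0\le\sigma\ll d$. If an event has probability at least $1/3$ in $\cG_{n',p'}$, then its probability in $\cG_{n',p}$ is at least
$$\exp\Bigl\{-(1+o(1))\frac{\sigma^2}{4p}-O\Bigl(1+\frac\sigma{\sqrt p}\Bigr)\Bigr\}.$$
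\end{lem}

\begin{proof}
Under $\cG_{n',p'}$, the log-likelihood ratio of $\cG_{n',p'}$ to $\cG_{n',p}$ has mean at most
$$\binom n2\frac{(p'-p)^2}{2p(1-p)}=(1+o(1))\frac{\sigma^2}{4p},$$
and variance $O(\sigma^2/p)$. By Chebyshev's inequality, it exceeds its mean by at most $O(\sigma/\sqrt p)$ on a part of the event that has probability at least $1/6$. Change measure on that part.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AKV} N.~Alon, M.~Krivelevich, and V.~H. Vu. On the concentration of eigenvalues of random symmetric matrices. \emph{Israel J. Math.}, 131:259--267, 2002.
\bibitem{ADK} J.~Alt, R.~Ducatez, and A.~Knowles. Poisson statistics and localization at the spectral edge of sparse Erd\H os--R\'enyi graphs. arXiv:2106.12519.
\bibitem{AOG} J.~D. Alvarado, L.~Gon\c calves de Oliveira, and S.~Griffiths. Moderate deviations of triangle counts in sparse Erd\H os--R\'enyi random graphs $G(n,m)$ and $G(n,p)$. arXiv:2305.04326.
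\bibitem{AB} F.~Augeri and A.~Basak. Large deviations of the largest eigenvalue of supercritical sparse Wigner matrices. arXiv:2304.13364.
\bibitem{Basak} A.~Basak. Upper tail of the spectral radius of sparse Erd\H os--R\'enyi graphs. arXiv:2109.06242.
\bibitem{BDG} G.~Ben Arous, A.~Dembo, and A.~Guionnet. Aging of spherical spin glasses. \emph{Probab. Theory Related Fields}, 120:1--67, 2001.
\bibitem{BFP} A.~Bhattacharya, S.~Friedland, and U.~N. Peled. On the first eigenvalue of bipartite graphs. arXiv:0809.1615.
\bibitem{BBG} B.~B. Bhattacharya, S.~Bhattacharya, and S.~Ganguly. Spectral edge in sparse random graphs: upper and lower tail large deviations. \emph{Ann. Probab.}, 49(4), 2021.
\bibitem{BG} B.~B. Bhattacharya and S.~Ganguly. Upper tails for edge eigenvalues of random graphs. arXiv:1811.07554.
\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
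\bibitem{CD} S.~Chatterjee and A.~Dembo. Nonlinear large deviations. \emph{Adv. Math.}, 299:396--450, 2016.
\bibitem{CV} S.~Chatterjee and S.~R.~S. Varadhan. The large deviation principle for the Erd\H os--R\'enyi random graph. \emph{European J. Combin.}, 32:1000--1017, 2011.
\bibitem{CLW} Y.-J. Cheng, C.-A. Liu, and C.-w. Weng. Counterexamples of the Bhattacharya--Friedland--Peled conjecture. arXiv:2112.01124.
\bibitem{CookDembo} N.~Cook and A.~Dembo. Large deviations of subgraph counts for sparse Erd\H os--R\'enyi graphs. \emph{Adv. Math.}, 373:107289, 2020.
\bibitem{EKYY} L.~Erd\H os, A.~Knowles, H.-T. Yau, and J.~Yin. Spectral statistics of Erd\H os--R\'enyi graphs I: local semicircle law. \emph{Ann. Probab.}, 41:2279--2375, 2013.
\bibitem{Finner} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.}, 20:1893--1901, 1992.
\bibitem{FKS} J.~Friedman, J.~Kahn, and E.~Szemer\'edi. On the second eigenvalue of random regular graphs. In \emph{Proc. 21st ACM STOC}, 587--598, 1989.
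\bibitem{GH} A.~Guionnet and J.~Husson. Large deviations for the largest eigenvalue of Rademacher matrices. arXiv:1810.01188.
\bibitem{HMS} M.~Harel, F.~Mousset, and W.~Samotij. Upper tails via high moments and entropic stability. arXiv:1904.08212.
\bibitem{HM} E.~Hiesmayr and T.~McKenzie. The spectral edge of constant degree Erd\H os--R\'enyi graphs. arXiv:2309.11007.
\bibitem{Hong} Y.~Hong. A bound on the spectral radius of graphs. \emph{Linear Algebra Appl.}, 108:135--139, 1988.
\bibitem{KS} M.~Krivelevich and B.~Sudakov. The largest eigenvalue of sparse random graphs. \emph{Combin. Probab. Comput.}, 12:61--72, 2003.
\bibitem{LLV} C.~M. Le, E.~Levina, and R.~Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms}, 51, 2017. arXiv:1506.00669.
\bibitem{LZ} E.~Lubetzky and Y.~Zhao. On replica symmetry of large deviations in random graphs. \emph{Random Structures Algorithms}, 47:109--146, 2015.
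\bibitem{LMZ} G.~Lugosi, S.~Mendelson, and N.~Zhivotovskiy. Concentration of the spectral norm of Erd\H os--R\'enyi random graphs. arXiv:1801.02157.
\bibitem{Mitra} P.~Mitra. Entrywise bounds for eigenvectors of random graphs. \emph{Electron. J. Combin.}, 16:R131, 2009.
\end{thebibliography}

\end{document}
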